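\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Products of simplices and a superlinear lower bound\\
for Tverberg's theorem with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N(d,t,r)$ be the number of points in $\bbR^d$ needed to guarantee a partition into $r$
parts whose convex hulls have a common point after any $t$ points are deleted. When one of the
three parameters is fixed, this number is known to be of order $r(d+t)$, up to logarithms. We
prove that, uniformly in the parameters, this estimate fails by a power of the dimension: if
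$t\geq\log^4d$ and $r$ is large, then $N(d,t,r)>\frac1{60}\,rd\,(t/\log d)^{1/3}$. The examples
lie in a product of two simplices.
\end{abstract}

\section{Introduction}

A partition of a finite subset of $\bbR^d$ is called a Tverberg partition if the convex hulls of
its parts have a common point. H.~Tverberg \cite{Tv} proved in 1966 that {\it every set of
$(r-1)(d+1)+1$ points has such a partition into $r$ parts, and this number cannot be lowered}.
In 1972, working on a question of McMullen about projective transformations, D.~Larman \cite{La}
was led to partitions that keep this property when a point is deleted. Denote by $N(d,t,r)$ the
number of points needed when $t$ deletions are allowed. To determine this number is a well-known
open problem; see the survey \cite{BS}.

P.~Sober\'on and R.~Strausz \cite{SS} established the estimate
\begin{equation}
\label{SSEq}
N(d,t,r)\leq(t+1)(r-1)(d+1)+1,
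\end{equation}
in which tolerance and dimension multiply. Later work showed that they often only add.
W.~Mulzer and Y.~Stein \cite{MS} obtained $N=O(rt)$ for fixed $d$. N.~Garc\'\i a-Col\'\i n,
M.~Raggi and E.~Rold\'an-Pensado \cite{GRR} proved that $N=rt+o(t)$ for fixed $d$ and $r$, and
the error term has recently been studied by A.~Lopez and Sober\'on \cite{LS} by means of
discrepancy theory. Using random partitions, Sober\'on \cite{So2} found a bound which, for fixed
$r$, is linear in $d+t$ up to logarithmic factors.

Thus $N(d,t,r)$ has order $r(d+t)$, up to logarithms, as soon as any one of $d,t,r$ is fixed. The
lower bounds known to us that are uniform in the parameters do not exceed this order either.
Among them are Tverberg's number, the bound $r(t+\lfloor d/2\rfloor+1)$ of \cite{So1}, and the
bounds for $r=2$ that follow from \cite{GL}. It is natural to ask whether $r(d+t)$ is always the
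answer, at least up to powers of $\log d$ and $\log t$.

We answer this question in the negative. For many parts, the term $rd$ has to be multiplied by
nearly $t^{1/3}$, so the multiplicative form of (\ref{SSEq}) cannot be avoided. We do not
determine the best exponent of $t$; a conjecture is stated at the end.

The geometry in the proof is elementary: a convex combination of points of a polytope lies in a
given face only if all the points used lie in that face. We delete a few points from one part so
as to confine it to a face of a product of two simplices. The points are arranged so that, for
most choices of the face, the remaining parts have no common point in it.

Two standard combinatorial tools enter. One is the existence of dispersers, which goes back to
M.~Sipser \cite{Si}; see also \cite{RT}. The other is a density increment argument, whose role is
similar to that of the spread lemma of \cite{ALWZ}. We prove both in the form that we need.

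\section{Theorems on tolerant partitions}\label{Statements}

This section contains the statements; they are proved in Section \ref{Proofs}. Throughout,
$d,r\geq2$ and $t\geq1$ are integers, and logarithms are to the base 2.

\subsection{The number of points}

\begin{defi}
A partition $X=A_1\cup\dots\cup A_r$ of a finite set $X\subset\bbR^d$ has {\it tolerance} $t$ if
$$
\conv(A_1\setminus Y)\cap\dots\cap\conv(A_r\setminus Y)\neq\emptyset
$$
for every $Y\subset X$ with $|Y|\leq t$. The number $N(d,t,r)$ is the least $n$ such that every
set of $n$ points in $\bbR^d$ has a partition into $r$ parts with tolerance $t$.
\end{defi}

Extra points can be added to any part without harm. Hence a single set of $n$ points with no
such partition shows that $N(d,t,r)>n$.

\begin{thm}
\label{LowerThm}
For all $d,t,r$,
$$
N(d,t,r)>\frac{rd}{60}\,
\min\left\{\left(\frac{t}{\log d}\right)^{1/3},\ \frac{\sqrt t}{\log d},\
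\frac{\log r}{\log d}\right\}.
$$
\end{thm}

The first term is the smallest of the three when $t\geq\log^4d$ and
$r\geq d^{(t/\log d)^{1/3}}$. This gives the bound in the abstract.

\begin{ex}
Let $t=d\geq2^{16}$. For all sufficiently large $r$,
$$
N(d,d,r)>\frac{r\,d^{4/3}}{60\,(\log d)^{1/3}}.
$$
Consequently, no inequality $N(d,t,r)\leq Cr(d+t)^\alpha$ with absolute constants $C$ and
$\alpha<4/3$ is valid.
\end{ex}

\subsection{The tolerance of a given number of points}

One may also fix the number of points and ask for the tolerance. Suppose that there are $s$
times as many points as are needed to give each part a full simplex. Denote by $\tau(d,s,r)$ the
largest tolerance that can be guaranteed for partitions of $s(d+1)r$ points of $\bbR^d$ into $r$
parts.

\begin{thm}
\label{TauThm}
If $s\geq\log d$ is an integer and $r\geq(2d)^{2s+1}$, then
$$
s-1\leq\tau(d,s,r)<1008\,s^3\log d.
$$
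\end{thm}

The left inequality follows from (\ref{SSEq}). An average part has $s(d+1)$ points, but the upper
bound depends on the dimension only through its logarithm.

\begin{rmk}
The same examples give lower bounds for two other versions of the problem. In the topological
version \cite{Top}, a point set is replaced by a continuous map of a simplex, and affine maps are
a special case. In the colorful version \cite{SaS}, the points come in classes of size $r$, each
part takes one point from every class, and whole classes are deleted. The size of our sets is a
multiple of $r$, so they can be divided into such classes arbitrarily. One then deletes the
classes of the points found in Theorem \ref{MainThm} below.
\end{rmk}

\section{Main Theorem}\label{Main}

Both theorems of Section \ref{Statements} follow from one construction. In this section we fix
integers $q\geq2$ and $s\geq1$, write $[q]=\{1,\dots,q\}$, and put
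\begin{equation}
\label{ParamEq}
h=\lceil\log q\rceil+1,\qquad k=2s+h,\qquad L=6hs.
\end{equation}
Note that $h\geq2$ and $2^h\geq2q$. We begin with two combinatorial lemmas.

\subsection{Dense sets of words}

\begin{defi}
A word in the alphabet $[q]$ {\it meets} a set $S\subset[q]$ if at least one of its letters
belongs to $S$. The {\it density} of a set $U\subset[q]^k$ is $|U|/q^k$. A set $G\subset[q]$ is
{\it large} if $|G|\geq q/3$.
\end{defi}

\begin{lem}
\label{WordLem}
Let $U\subset[q]^k$ have density at least $2^{-h}$. There is a family $\mathcal G$ of fewer than
$q^s$ large sets with the following property. If $0\leq p\leq s$ and each of the sets
$S_1,\dots,S_p\subset[q]$ intersects every member of $\mathcal G$, then some word of $U$ meets
all of $S_1,\dots,S_p$.
\end{lem}

\begin{proof}
For a word $w$ of length at most $k$, let $\rho(w)$ be the proportion of its extensions to length
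$k$ that belong to $U$. The empty word satisfies $\rho(\emptyset)\geq2^{-h}$. If $w$ has length
less than $k$, then
\begin{equation}
\label{MeanEq}
\rho(w)=\frac1q\sum_{a\in[q]}\rho(wa).
\end{equation}
When $\rho(w)>0$, define a word $w^*$ as follows. As long as the length is less than $k$ and
there is a letter whose addition at least doubles $\rho$, append the smallest such letter.

We define sets of words $W_0,\dots,W_s$ recursively. Put $W_0=\{\emptyset^*\}$ and, for $j<s$,
$$
W_{j+1}=\{(wa)^*:\ w\in W_j,\ a\in G(w)\},
\qquad
G(w)=\{a\in[q]:\ \rho(wa)\geq\rho(w)/2\}.
$$
For this to make sense, the words of $W_j$ with $j<s$ must have length less than $k$. A word
$w\in W_j$ consists of $j$ letters taken from the sets $G(\cdot)$ and of some number $i$ of
letters appended by the operation $*$. Therefore
\begin{equation}
\label{GrowthEq}
1\geq\rho(w)\geq2^{\,i-j-h}.
\end{equation}
It follows that $i\leq j+h$. The length $i+j$ is thus at most $2j+h$, which is less than $k$ for
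$j<s$.

Let $w\in W_j$ with $j<s$. The operation $*$ stopped before reaching length $k$, so
$\rho(wa)<2\rho(w)$ for every letter $a$. Put $g=|G(w)|/q$. By (\ref{MeanEq}),
$$
1\leq2g+\frac{1-g}{2},
$$
that is, $g\geq1/3$. Hence the family
$$
\mathcal G=\{G(w):\ w\in W_0\cup\dots\cup W_{s-1}\}
$$
consists of large sets. Since $|W_j|\leq q^j$, it has at most $1+q+\dots+q^{s-1}<q^s$ members.

Now let $S_1,\dots,S_p$ be as in the statement. Start with $w_0=\emptyset^*$. For $j=1,\dots,p$,
choose $a_j\in S_j\cap G(w_{j-1})$ and put $w_j=(w_{j-1}a_j)^*\in W_j$. The word $w_p$ meets all
the $S_j$. By (\ref{GrowthEq}) we have $\rho(w_p)>0$, so $w_p$ extends to a word of $U$.
\end{proof}

The family $\mathcal G$ depends only on $U$. The condition on $S_1,\dots,S_p$ is imposed on each
set separately, and this will allow us to deal with an arbitrary partition.

\subsection{Short sets that rarely miss a large set}

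The next lemma is the usual probabilistic construction of a disperser.

\begin{lem}
\label{DispLem}
Let $r\geq(s+1)q^{s+1}$. There is a list $T_1,\dots,T_{sr}$ of non-empty subsets of $[q]$, each
of size at most $L$, such that every large set is disjoint from $T_i$ for fewer than
$$
\frac{r}{(s+1)q^s}
$$
indices $i$.
\end{lem}

\begin{proof}
Put $R=sr$ and $\varepsilon=1/(s(s+1)q^s)$. The number in the statement equals $\varepsilon R$,
and it is at least $q$. Let $M=\lceil\varepsilon R\rceil$.

Form each $T_i$ from $L$ letters drawn uniformly from $[q]$, all draws being independent. A fixed
large set $G$ is disjoint from $T_i$ with probability at most $(2/3)^L\leq2^{-3hs}$. Since
$2^h\geq2q$ and $h\geq2$,
$$
2^{3hs}\geq(2q)^s\,16^s=32^sq^s\geq6s(s+1)q^s.
$$
So this probability is at most $\varepsilon/6$. The probability that $G$ is disjoint from $M$ or
more sets of the list is then at most
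$$
\binom RM\left(\frac\varepsilon6\right)^M
\leq\left(\frac{eR\varepsilon}{6M}\right)^M
\leq\left(\frac e6\right)^M<2^{-q}.
$$
There are at most $2^q$ large sets. Hence, for some list, every large set is disjoint from at
most $M-1<\varepsilon R$ of its members.
\end{proof}

\subsection{A configuration in the product of two simplices}

\begin{thm}
\label{MainThm}
Let $r\geq(s+1)q^{s+1}$ and $d\geq2q-2$. There is a set of $sqr$ points in general position in
$\bbR^d$ with the following property. For every partition of it into $r$ parts, one can delete at
most
$$
12\,hs^2(2s+h)
$$
points, all from one part, so that the convex hulls of the parts have no common point.
\end{thm}

\begin{proof}
Let $\Delta\subset\bbR^q$ be the simplex spanned by the basis vectors $e_1,\dots,e_q$. The
product $\Delta\times\Delta$ has dimension $2q-2$, and we embed it affinely in $\bbR^d$. Take the
list of Lemma \ref{DispLem} and consider the points
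\begin{equation}
\label{PointEq}
x_{b,i}=\Bigl(e_b,\ \frac1{|T_i|}\sum_{a\in T_i}e_a\Bigr)\in\Delta\times\Delta,
\qquad b\in[q],\quad i\in[sr].
\end{equation}
Some of them may coincide; for the moment we distinguish them by their labels.

A word $K\in[q]^k$ determines the face
$$
F_K=\{(u,v)\in\Delta\times\Delta:\ v_a=0\ \hbox{for every letter $a$ of $K$}\},
$$
which may be empty. The point $x_{b,i}$ lies in $F_K$ if and only if $K$ does not meet $T_i$.

Fix a partition of the points (\ref{PointEq}) into parts $A_1,\dots,A_r$, numbered so that $A_1$
is a smallest part. Then $|A_1|\leq sq$. For $b\in[q]$, let $U_b$ be the set of words $K$ such
that {\it every} part contains a point of the form $x_{b,i}$ lying in $F_K$.

\begin{lem}
\label{SparseLem}
For every $b$, the density of $U_b$ is less than $2^{-h}$.
\end{lem}

\noindent
{\it Proof of the lemma.} Suppose not, and let $\mathcal G$ be the family given by Lemma
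\ref{WordLem} for $U_b$. Call an index $i\in[sr]$ {\it bad} if $T_i$ is disjoint from some member
of $\mathcal G$. By Lemma \ref{DispLem}, the number of bad indices is less than
$$
q^s\cdot\frac{r}{(s+1)q^s}=\frac r{s+1}.
$$

The sets
$$
I_j=\{i:\ x_{b,i}\in A_j\},\qquad j=1,\dots,r,
$$
some of which may be empty, form a partition of $[sr]$. At most $sr/(s+1)$ of them have more than
$s$ elements, so at least $r/(s+1)$ of them have at most $s$ elements. Each bad index belongs to
only one $I_j$. Hence there is $j$ such that $|I_j|\leq s$ and $I_j$ contains no bad index.

By Lemma \ref{WordLem}, some word $K\in U_b$ meets $T_i$ for every $i\in I_j$. For this word, no
point $x_{b,i}$ of $A_j$ lies in $F_K$. This contradicts the definition of $U_b$ and proves the
lemma.

\medskip

Choose $K\in[q]^k$ uniformly at random. By Lemma \ref{SparseLem}, it belongs to
$U_1\cup\dots\cup U_q$ with probability less than $q2^{-h}\leq1/2$.

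A given set $T_i$ is met by $K$ with probability at most $kL/q$. The expected number of points of
$A_1$ outside $F_K$ is therefore at most
$$
sq\cdot\frac{kL}{q}=skL.
$$
By Markov's inequality, this number exceeds $2skL$ with probability at most $1/2$. We can thus
fix a word $K$ such that
\begin{equation}
\label{ChoiceEq}
K\notin U_1\cup\dots\cup U_q,
\qquad
|A_1\setminus F_K|\leq2skL=12\,hs^2(2s+h).
\end{equation}

Delete the points of $A_1\setminus F_K$, and suppose that the convex hulls of the parts still
have a common point $y=(u,v)$. What remains of $A_1$ lies in $F_K$, so $y\in F_K$. Choose $b$
with $u_b>0$.

For any $j$, write $y$ as a convex combination of points of $A_j$. All coordinates of these
points are non-negative, and $v_a=0$ for the letters $a$ of $K$. Hence every point that enters
with a positive coefficient lies in $F_K$. Since $u_b>0$, one of these points has the form
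$x_{b,i}$. This holds for every $j$, so $K\in U_b$, contrary to (\ref{ChoiceEq}). The convex
hulls therefore have no common point.

It remains to achieve general position. By compactness, if finitely many polytopes have empty
intersection, the same is true after a sufficiently small displacement of the points that span
them. There are finitely many partitions, and for each of them we have chosen one set of points
to delete. A sufficiently small generic perturbation of the points (\ref{PointEq}) in $\bbR^d$
preserves the conclusion for all partitions at once. It also makes the $sqr$ points distinct.
\end{proof}

\begin{rmk}
If $sr$ is divisible by $q^L$, the configuration (\ref{PointEq}) can be made explicit. Let the
$T_i$ be the sets of letters of all words of length $L$, each word being used equally often. A
large set is then disjoint from a proportion at most $(2/3)^L<\varepsilon$ of the list, as
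required in Lemma \ref{DispLem}.
\end{rmk}

\section{Applications of the main theorem}

\subsection{Proof of Theorems \ref{LowerThm} and \ref{TauThm}}\label{Proofs}

Given $d\geq2$, put $q=\lfloor d/2\rfloor+1$ and define $h$ by (\ref{ParamEq}). Then
$$
2q-2\leq d,\qquad \frac{d+1}2\leq q\leq d,\qquad h\leq\log d+2\leq3\log d.
$$
By Theorem \ref{MainThm}, for every integer $s\geq1$,
\begin{equation}
\label{ExplicitEq}
N(d,t,r)>sqr
\quad\hbox{if}\quad
t\geq12\,hs^2(2s+h)
\quad\hbox{and}\quad
r\geq(s+1)q^{s+1}.
\end{equation}

Denote by $\sigma$ the minimum in Theorem \ref{LowerThm}. If $\sigma<15$, we use the sharpness of
Tverberg's theorem:
$$
N(d,t,r)\geq(r-1)(d+1)+1>\frac{rd}2>\frac{\sigma rd}{60}.
$$

If $\sigma\geq15$, take $s=\lfloor\sigma/15\rfloor$, so that $s\geq\sigma/30$. By the definition
of $\sigma$, we have $\sigma^3\log d\leq t$ and $\sigma^2\log^2d\leq t$. Therefore
$$
12\,hs^2(2s+h)=24\,hs^3+12\,h^2s^2
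\leq\frac{72}{15^3}\,t+\frac{108}{15^2}\,t<t.
$$
We also have $\sigma\log d\leq\log r$, and so
$$
(s+1)q^{s+1}\leq(2q)^{s+1}\leq2^{2hs}\leq2^{(6/15)\sigma\log d}\leq r.
$$
Now (\ref{ExplicitEq}) gives $N(d,t,r)>sqr>\sigma rd/60$. Theorem \ref{LowerThm} is proved.

\medskip

For Theorem \ref{TauThm}, the lower bound follows from (\ref{SSEq}) with $t=s-1$ (Tverberg's
theorem when $s=1$), because $s(r-1)(d+1)+1\leq s(d+1)r$.

For the upper bound, apply (\ref{ExplicitEq}) with $2s$ in place of $s$. The condition on $r$
holds, since $(2s+1)q^{2s+1}\leq(2d)^{2s+1}$. As $h\leq3\log d\leq3s$, the integer
$$
t_0=48\,hs^2(4s+h)
$$
is at most $1008\,s^3\log d$. We obtain $N(d,t_0,r)>2sqr\geq s(d+1)r$, that is,
$\tau(d,s,r)<t_0$. This completes the proof.

\subsection{A conjecture}

Our lower bound does not match the known upper bounds. The cube in Theorem \ref{TauThm} has three
sources. The word $K$ has about $s$ letters, each set $T_i$ has about $s\log d$ elements, and a
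part has about $s$ points per dimension. We expect that none of these factors can be saved.

\begin{con}
There is an absolute constant $C$ such that, for all $d,t,r$,
$$
N(d,t,r)\leq C\,r\,\bigl(t+d\,t^{1/3}\bigr)\log^C(dt).
$$
\end{con}

Together with Theorem \ref{LowerThm} and the trivial bound $N(d,t,r)\geq r(t+1)$, this would
determine $N(d,t,r)$ for large $r$ up to logarithmic factors in $d$ and $t$.

Theorem \ref{LowerThm} gives nothing new when $t\leq\log^2d$. We do not know whether a bound
$N(d,t,r)\geq c\,rd\,t^{c}$, with an absolute constant $c>0$, holds for fixed $t$, arbitrarily
large $d$, and $r$ large in terms of both.

\end{document}
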